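\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\bS}{\mathbf S}
\newcommand{\axs}{\langle x,x^*\rangle}
\newcommand{\df}[1]{{\bf #1}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
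\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Signal processing of noncommuting matrices]
{Quantum signal processing of noncommuting matrices queried in a prescribed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Motlagh and Wiebe \cite{MW24}, $d$ controlled calls to one unitary produce exactly the polynomials of degree at most $d$ that are bounded by $1$ on the circle. Multivariable quantum signal processing asks what can be produced from several oracles called in a prescribed order. This paper answers the question for noncommuting matrices, with ancillas allowed.

Suppose that block-encodings of $A_1,\dots,A_g$ and their inverses are called in the order spelled by a word $\omega$. A matrix polynomial $p$ in the $A_j$ and $A_j^*$ can be implemented if and only if
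\[
\text{every monomial of $p$ is a subword of $\omega$,}\qquad\text{and}\qquad \|p(A)\|\le1
\]
for all tuples $A$ of contractions. Thus the optimal normalization never costs an extra query. The result extends to approximation under a promise, so the polynomial method is exact for dimension-free problems. We obtain two further sharp counts when the oracles can be called in superposition:
\begin{enumerate}[\rm(1)]
\item $d+1$ queries suffice for every contractive polynomial of degree $d$, and $d$ queries do not always suffice;
\item time-dependent Hamiltonian simulation for time $\tau$ at fixed error takes $(1+o(1))\tau$ queries.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

This section fixes the model and states the results. Polynomials are introduced in \S\ref{ss:poly} and circuits in \S\ref{ss:circ}. The main result, Theorem \ref{thm:main}, appears in \S\ref{ss:over} together with its companions. Earlier work is discussed in \S\ref{ss:context}.

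\subsection{Noncommutative Polynomials}\label{ss:poly}

All Hilbert spaces are complex and finite dimensional. The \df{letters} are $x_1,\dots,x_g,x_1^*,\dots,x_g^*$, and $1$ denotes the empty word. An element of $\CC^{m\times n}\axs$ is a finite sum $p=\sum_w p_w w$ over words $w$, with $p_w\in\CC^{m\times n}$. Its \df{support} $\supp p$ is the set of words with $p_w\ne0$. For a tuple $A=(A_1,\dots,A_g)$ of operators on a space $\cH$, put $p(A)=\sum_w p_w\otimes w(A)$. Define
\[
\|p\|=\sup\{\|p(A)\| : A\text{ is a tuple of contractions, of any size}\},
\]
and call $p$ \df{contractive} if $\|p\|\le1$.

The size of our circuits is governed by a Hankel rank. Put $\partial_wp=\sum_v p_{wv}v$. For a letter $s$, let $R_s$ be the span of the rows of the polynomials $\partial_{ws}p$, where $w$ runs over all words. Set
\[
\rho(p)=\sum_s\dim R_s .
\]

\subsection{Query Circuits}\label{ss:circ}

Fix an integer $a\ge2$ and a unit vector $e_0\in\CC^a$. A \df{block-encoding} of $A$ is a tuple $U$ of unitaries on $\CC^a\otimes\cH$ with $(e_0^*\otimes I)U_j(e_0\otimes I)=A_j$. We write $U_s=U_j$ if $s=x_j$, and $U_s=U_j^*$ if $s=x_j^*$.

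\subsubsection{Queries and schedules}
Let $\cW$ be a Hilbert space, the \df{workspace}, and let $S$ be a set of letters. A \df{query of type $S$} is an operator
\[
O=P_0\otimes I+\sum_{s\in S}P_s\otimes U_s\qquad\text{on }\cW\otimes(\CC^a\otimes\cH),
\]
where $P_0$ and the $P_s$ are mutually orthogonal projections with sum $I$. After the label of the projection is copied to an extra register, a query of type $\{s\}$ is one controlled call to $U_s$. A query whose type is the set of all letters is called \df{indexed}.

A \df{schedule} is a sequence $\bS=(S_T,\dots,S_1)$ of sets of letters. Time runs from right to left. The schedule is \df{directed} if no $S_t$ contains both $x_j$ and $x_j^*$. Its set of \df{subwords} is
\[
\Sub(\bS)=\{s_k\cdots s_1 : k\ge0,\ s_i\in S_{t_i}\text{ for some }t_1<\dots<t_k\}.
\]
The main example is a word $\omega$, regarded as a sequence of singletons. It is always directed, and $\Sub(\omega)$ consists of the words obtained by deleting letters from $\omega$.

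\subsubsection{Circuits}
A \df{circuit} with schedule $\bS$ consists of queries $O_t$ of type $S_t$, unitaries $C_t$ on $\cW\otimes\CC^a$, and isometries $J_{\rm in}$, $J_{\rm out}$ from $\CC^n$, $\CC^m$ into $\cW\otimes\CC^a$. These data do not depend on $\cH$ or $U$. The \df{block} of the circuit is
\[
\beta(U)=J_{\rm out}^*\,C_TO_TC_{T-1}\cdots C_1O_1C_0\,J_{\rm in},
\]
where tensor factors $I_\cH$ are suppressed. The circuit \df{implements} $p$ if $\beta(U)=p(A)$ whenever $U$ is a block-encoding of $A$.

\subsection{Overview of the Results}\label{ss:over}

\begin{theorem}\label{thm:main}
Let $\bS$ be a directed schedule and let $p\in\CC^{m\times n}\axs$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item some circuit with schedule $\bS$ implements $p$;
\item $\supp p\subseteq\Sub(\bS)$ and $\|p\|\le1$.
\end{enumerate}
In this case a workspace of dimension $m+n+2\rho(p)$ suffices.
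\end{theorem}

The proof is completed in \S\ref{ss:proofs}. The two conditions in (ii) do not interact: the first ignores the values of the nonzero coefficients, and the second ignores the schedule.

\begin{cor}\label{cor:scs}
Let $p\neq0$ and $\alpha\ge\|p\|$.
\begin{enumerate}[\rm(1)]
\item The least number of controlled calls to the individual $U_s$ that implement $p/\alpha$ is the length of a shortest word having every element of $\supp p$ as a subword. In particular, it does not depend on $\alpha$.
\item Give each letter $s$ a weight $k_s>0$, and suppose each word in $\supp p$ has total weight at most $D$. Then a single circuit implements $p/\alpha$ with at most $D/k_s$ calls to $U_s$, for every $s$.
\end{enumerate}
\end{cor}

\begin{exa}
The commutator $x_1x_2-x_2x_1$ needs three calls at every normalization. Three calls, in the order $x_1x_2x_1$, implement every contractive polynomial in the span of $1,x_1,x_2,x_1^2,x_1x_2,x_2x_1,x_1x_2x_1$.
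\end{exa}

Versions for unitary inputs are given in Theorem \ref{thm:group} and Corollary \ref{cor:RC}. The corollary treats the query model of Rossi and Chuang \cite{RC22}.

\subsubsection{Approximation under a promise}
A \df{dimension-free problem} consists of a set $\cP$ of tuples of contractions and a map $\Phi$ on $\cP$, subject to the following. The set $\cP$ is closed under direct sums and contains a tuple of scalars. For $A\in\cP$ acting on $\cH$, the value $\Phi(A)$ maps $\CC^n\otimes\cH$ to $\CC^m\otimes\cH$. Finally, $\Phi(A\oplus B)=\Phi(A)\oplus\Phi(B)$. Products of exponentials, inverses and operator means, on their usual domains, are examples.

A circuit has \df{error $\varepsilon$} if $\|\beta(U)-\Phi(A)\|\le\varepsilon$ for every $A\in\cP$ and every block-encoding $U$ of $A$. A polynomial has error $\varepsilon$ if $\|p(A)-\Phi(A)\|\le\varepsilon$ on $\cP$.

\begin{theorem}\label{thm:approx}
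Fix a dimension-free problem, a directed schedule $\bS$, and $\varepsilon\ge0$. There is a circuit with schedule $\bS$ and error $\varepsilon$ if and only if there is a contractive polynomial with support in $\Sub(\bS)$ and error $\varepsilon$.
\end{theorem}

A circuit with positive error may depend on the other blocks of the $U_j$. The theorem shows that such dependence never helps.

\subsubsection{Indexed queries}
Indexed schedules are not directed, and Theorem \ref{thm:main} fails for them by one query. Let $Q_\varepsilon(\Phi)$ be the least number of indexed queries in a circuit with error $\varepsilon$. Let $\deg_\varepsilon(\Phi)$ be the least degree of a contractive polynomial with error $\varepsilon$.

\begin{theorem}\label{thm:indexed}\leavevmode
\begin{enumerate}[\rm(1)]
\item A contractive polynomial $p$ of degree $d$ can be implemented with $d+1$ indexed queries and a workspace of dimension $2(m+n+2\rho(p))$. If all words in $\supp p$ have length congruent to $d$ modulo $2$, then $d$ queries suffice.
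\item For every dimension-free problem, $\deg_\varepsilon(\Phi)\le Q_\varepsilon(\Phi)\le\deg_\varepsilon(\Phi)+1$.
\item For every $d\ge1$ there is $p\in\CC[t]$ of degree $d$, with $|p|\le1$ on $[-1,1]$, such that $d$ indexed queries do not suffice to implement $p(H)$ for Hermitian contractions $H$. This remains true if the block-encoding is promised to be self-adjoint.
\end{enumerate}
\end{theorem}

Part (1) covers Hermitian inputs. Indeed, suppose $p$ involves only $x_1,\dots,x_g$ and has norm at most $1$ on tuples of Hermitian contractions. Then $p\big(\frac12(x+x^*)\big)$ is contractive, has the same degree, and agrees with $p$ on such tuples.

\subsubsection{Time-dependent Hamiltonians}
Let $\tau_1,\dots,\tau_g\ge0$ have sum $\tau>0$. On tuples of Hermitian contractions consider
\begin{equation}\label{eq:texp}
\Phi(H)=e^{-i\tau_gH_g}\cdots e^{-i\tau_1H_1}.
\end{equation}
Think of the $H_j$ as samples of a time-dependent Hamiltonian. An indexed query is then a call to the usual time-indexed oracle HAM-T, with coherent control of its direction. The direction is irrelevant if the $U_j$ are self-adjoint.

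\begin{theorem}\label{thm:ham}
For every integer $k\ge1$ and every $r>0$, there is a circuit for \eqref{eq:texp} with $k+1$ indexed queries and error $34k^3e^{\tau\sinh r-kr}$. Consequently, for $\tau\ge2$, $0<\varepsilon<1$ and $\ell=\log(\tau/\varepsilon)$,
\[
Q_\varepsilon(\Phi)\le\tau+O\big(\tau^{1/3}\ell^{2/3}+\ell\big)
\]
with an absolute implied constant. For fixed $\varepsilon\in(0,1)$ we have $Q_\varepsilon(\Phi)=(1+o(1))\tau$ as $\tau\to\infty$, uniformly in $g$ and the $\tau_j$.
\end{theorem}

\subsection{Context and Guide to the Paper}\label{ss:context}

For one oracle, the achievable polynomials are described by quantum signal processing and its extensions \cite{LC17,GSLW19,Haa19,MW24,LLL26}. Rossi and Chuang \cite{RC22} proposed the multivariable version, with different oracles in predetermined positions. N\'emeth et al.\ \cite{NKK23} refuted the characterization conjectured there for commuting oracles. They identified the lack of a characterization as a main obstacle to applications, and left the noncommuting case open.

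Three recent papers are closest to this one. Shen et al.\ \cite{SWY26} synthesize polynomials in noncommuting matrices that are given jointly as blocks of one unitary; for a row input their query count equals the degree. Low \cite{Low26} develops a framework that includes causally ordered query circuits, and describes the achievable functions through Schur--Agler realizations and semidefinite programs with causal Gram constraints. The preprint \cite{FQSP26} extends the correspondence between degree and queries to free Hermitian reflections under indexed access. We claim no priority for query bounds proportional to the degree in the indexed model. The contribution of Theorem \ref{thm:indexed} is the exact worst-case count and the converse. The contribution of Theorems \ref{thm:main} and \ref{thm:approx} is that, for separately queried oracles in any order, all conditions involving the schedule reduce to a condition on the support.

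For a single Hermitian matrix, the standard treatments of a polynomial of mixed parity lose a constant factor in normalization \cite{GSLW19}, lose a factor $O(\log d)$ \cite{Sun23}, or apply \cite{MW24} with $2d$ queries. Berry et al.\ \cite{BMPW24} correct a parity mismatch in time-independent Hamiltonian simulation with two extra queries; the doubling step in \S\ref{sec:indexed} is a relative of their device. For time-dependent Hamiltonians, Chen, Gao, Wang and Zhou \cite{CGWZ26} determined the query complexity up to a constant factor. Theorem \ref{thm:ham} gives the leading constant.

The polynomial method goes back to \cite{BBC01}. For Boolean oracles it has an exact converse in terms of completely bounded multilinear forms \cite{ABP19}. Factorizations into constant and diagonal matrices, without control of their length, are due to Blecher and Paulsen \cite{BP91}. Our completion step is the sum of squares argument of \cite{McC01,HMP04} (see also \cite{KLM25}), carried out on a variant of the right chip spaces of Helton, Klep and Nelson \cite{HKN14}. Removing one query at a time by projecting onto extreme coefficients is the method of \cite{Haa19,LLL26}.

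Our results count queries and workspace. The unitaries $C_t$ are unrestricted, and we do not optimize gate counts. Nor do we characterize the ancilla-free protocols of \cite{RC22,NKK23}.

The paper is organized as follows. In \S\ref{sec:chip} a contractive polynomial over a free group is completed to an isometry without leaving a given chip space, and \S\ref{sec:factor} factors the isometry along the schedule. The passage between polynomials and circuits occupies \S\ref{sec:circ}, which ends with the proofs of Theorems \ref{thm:main} and \ref{thm:approx}. Indexed queries are treated in \S\ref{sec:indexed} and Hamiltonian simulation in \S\ref{sec:ham}.

\section{Chip Spaces and Isometric Completion}\label{sec:chip}

Here and in \S\ref{sec:factor} we work in a free group $\FF$ with a fixed basis. Its \df{letters} are the basis elements and their inverses. Elements of $\FF$ are written as reduced words, and $|w|$ is the length of $w$. A \df{suffix} of $w$ is a word $v$ such that $w=uv$ without cancellation.

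We write $\CC^{m\times n}[\FF]$ for the finite sums $f=\sum_wf_ww$ with $f_w\in\CC^{m\times n}$, and put $f^*=\sum_w f_w^*w^{-1}$. The norm $\|f\|$ is the supremum of $\|f(Y)\|$ over all substitutions $Y$ of unitary matrices for the basis elements. We call $G$ \df{isometric} if $G^*G=I$.

A \df{chip space} is a finite dimensional subspace $\cC\subseteq\CC^{1\times n}[\FF]$ with a filtration
\[
\CC^{1\times n}=\cC_0\subseteq\cC_1\subseteq\dots\subseteq\cC_d=\cC
\]
in which $\cC_{k+1}$ is spanned by $\cC_k$ and some products $sc$, with $s$ a letter and $c\in\cC_k$.

\begin{exa}\label{ex:chip}
Let $\Sigma\subseteq\FF$ be finite, nonempty and closed under taking suffixes. The rows supported on $\Sigma$ form a chip space, filtered by length.
\end{exa}

\begin{prop}\label{prop:complete}
Suppose the rows of $f\in\CC^{m\times n}[\FF]$ lie in a chip space $\cC$, and $\|f\|\le1$. Then there is a matrix $q$ with $\dim\cC$ rows, all in $\cC$, such that $f^*f+q^*q=I_n$.
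\end{prop}

\begin{proof}
Let $V=\spn\{b^*c: b,c\in\cC\}$. For $h\in V$ let $\lambda_0(h)$ be the trace of the coefficient of $1$. Then $\lambda_0(b^*c)$ is an inner product on $\cC$; choose an orthonormal basis $c_1,\dots,c_k$. Consider the cone
\[
\mathcal K=\Big\{\sum_{i,j}X_{ij}c_i^*c_j : X\succeq0\Big\}\subseteq V.
\]
The value of $\lambda_0$ on the displayed element is $\tr X$. Hence a convergent sequence in $\mathcal K$ comes from a bounded sequence of matrices $X$, and $\mathcal K$ is closed. It is enough to show that $I-f^*f\in\mathcal K$, for then $q$ is $X^{1/2}$ times the matrix with rows $c_1,\dots,c_k$.

Suppose not. Since $I-f^*f$ is a self-adjoint element of $V$, there is a Hermitian functional $\lambda$ on $V$ that is nonnegative on $\mathcal K$ and negative at $I-f^*f$. After adding a small positive multiple of $\lambda_0$, we may assume that $\lambda(b^*c)$ is an inner product on $\cC$. Equip $\cC$ with it.

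Let $y$ be a basis element of $\FF$. Because $(yb)^*(yc)=b^*c$, the map $c\mapsto yc$ is an isometry from $\{c\in\cC: yc\in\cC\}$ into $\cC$. Extend it to a unitary $Y_y$ on $\cC$, and put $Y_{y^{-1}}=Y_y^{-1}$. Then $Y_sc=sc$ for every letter $s$, whenever $c$ and $sc$ both lie in $\cC$.

Let $\xi\in\CC^n\otimes\cC$ be the vector whose components are the rows of $I_n$. We have $c(Y)\xi=c$ for $c\in\cC_0$, and by induction along the filtration for all $c\in\cC$. Applying this to the rows of $f$ gives
\[
\|\xi\|^2-\|f(Y)\xi\|^2=\lambda(I-f^*f)<0,
\]
which contradicts $\|f\|\le1$.
\end{proof}

\section{Factorization Along a Schedule}\label{sec:factor}

In this section we prove the analog of Theorem \ref{thm:main} for unitary variables. Given a set $S$ of letters of $\FF$, an \df{elementary factor of type $S$} and size $N$ is
\[
D=P_0+\sum_{s\in S}P_s\,s\in\CC^{N\times N}[\FF],
\]
where $P_0$ and the $P_s$ are mutually orthogonal projections with sum $I_N$. It satisfies $D^*D=DD^*=I$.

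\subsection{Removing One Query}

Fix finite sets of letters $S_1,\dots,S_T$, and define
\begin{equation}\label{eq:Sigma}
\Sigma_0=\{1\},\qquad\Sigma_t=(S_t\cup\{1\})\,\Sigma_{t-1}\subseteq\FF .
\end{equation}

\begin{lemma}\label{lem:suffix}
Let $1\le t\le T$. Every proper suffix of an element of $\Sigma_t$ lies in $\Sigma_{t-1}$. In particular, $\Sigma_t$ is closed under suffixes. Every element of $\Sigma_t\setminus\Sigma_{t-1}$ begins with a letter of $S_t$.
\end{lemma}

\begin{proof}
By induction, $\Sigma_{t-1}$ is closed under suffixes. Let $u=su'$ with $s\in S_t$ and $u'\in\Sigma_{t-1}$. If there is cancellation, then $u$ is a suffix of $u'$ and lies in $\Sigma_{t-1}$. Otherwise $u$ begins with $s$, and its proper suffixes are suffixes of $u'$.
\end{proof}

\begin{prop}\label{prop:peel}
Suppose $S_t\cap S_t^{-1}=\varnothing$, and let $G\in\CC^{N\times n}[\FF]$ be isometric and supported on $\Sigma_t$. Then $G=DG'$, where $D$ is an elementary factor of type $S_t$, and $G'$ is isometric and supported on $\Sigma_{t-1}$.
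\end{prop}

\begin{proof}
For $s\in S_t$, let $\Delta_s$ be the set of words in $\Sigma_t\setminus\Sigma_{t-1}$ that begin with $s$. We claim that
\begin{equation}\label{eq:orth}
G_u^*G_v=0\qquad\text{if }u\in\Delta_s\text{ and }v\in\Sigma_t\setminus s\Sigma_{t-1}.
\end{equation}
By Lemma \ref{lem:suffix}, such a $v$ does not begin with $s$. So $v\ne u$, and the word $s^{-1}v$ is reduced. This word is not in $\Sigma_{t-1}$, and its first letter $s^{-1}$ is not in $S_t$. Hence $s^{-1}v\notin\Sigma_t$.

The coefficient of $u^{-1}v$ in $G^*G=I$ is
\[
0=\sum_{w\in\FF}G_{wu}^*G_{wv}.
\]
Let $w\ne1$. If $w$ does not end with $s^{-1}$, then $u$ is a proper suffix of $wu$. As $u\notin\Sigma_{t-1}$, we get $wu\notin\Sigma_t$. If $w$ ends with $s^{-1}$, then $s^{-1}v$ is a suffix of $wv$, so $wv\notin\Sigma_t$. Only the term $w=1$ remains, and \eqref{eq:orth} follows.

Let $P_s$ be the projection onto the sum of the ranges of the $G_u$ with $u\in\Delta_s$. By \eqref{eq:orth}, $P_sG$ is supported on $s\Sigma_{t-1}$. If $v\in\Delta_{s'}$ with $s'\ne s$, then $v$ is a suffix of $s^{-1}v$, so $s^{-1}v\notin\Sigma_{t-1}$. Thus \eqref{eq:orth} also gives $P_sP_{s'}=0$.

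Put $P_0=I-\sum_sP_s$ and $D=P_0+\sum_sP_ss$. The sets $\Delta_s$ cover $\Sigma_t\setminus\Sigma_{t-1}$, so $P_0G$ is supported on $\Sigma_{t-1}$. Therefore
\[
G'=D^*G=P_0G+\sum_ss^{-1}P_sG
\]
is supported on $\Sigma_{t-1}$, and it is isometric.
\end{proof}

\subsection{Unitary Variables}

\begin{theorem}\label{thm:group}
Suppose $S_t\cap S_t^{-1}=\varnothing$ for all $t$. A matrix $f\in\CC^{m\times n}[\FF]$ has the form
\begin{equation}\label{eq:fact}
f=E^*D_T\cdots D_1J,
\end{equation}
with constant isometries $E,J$ and elementary factors $D_t$ of type $S_t$, if and only if $f$ is supported on $\Sigma_T$ and $\|f\|\le1$. If the rows of such an $f$ lie in a chip space $\cC$ supported on $\Sigma_T$, the factors can be taken of size $m+\dim\cC$.
\end{theorem}

\begin{proof}
Necessity is clear. For sufficiency, a chip space as in the last sentence exists by Example \ref{ex:chip} and Lemma \ref{lem:suffix}. Proposition \ref{prop:complete} gives an isometric $G=\binom fq$ supported on $\Sigma_T$. Applying Proposition \ref{prop:peel} for $t=T,\dots,1$, we obtain $G=D_T\cdots D_1J$ with $J$ constant. Take $E=\binom{I_m}{0}$.
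\end{proof}

In \cite{RC22} a query chooses between an oracle and its inverse, with no idle branch. That model reduces to ours by a change of free basis.

\begin{cor}\label{cor:RC}
Let $\FF$ have basis $y_1,\dots,y_g$, and fix indices $j_1,\dots,j_T$. Then $f$ has the form \eqref{eq:fact} with
\[
D_t=P_t\,y_{j_t}+(I-P_t)\,y_{j_t}^{-1}
\]
for some projections $P_t$ if and only if $\|f\|\le1$ and $f$ is supported on the set of products $y_{j_T}^{\pm1}\cdots y_{j_1}^{\pm1}$.
\end{cor}

\begin{proof}
Only sufficiency needs proof. Let $K$ be the normal subgroup generated by the $y_j^2$. The positive words with no two equal adjacent letters form a Schreier transversal $\mathcal R$ for $K$. By Schreier's theorem \cite[Chapter I]{LS77}, $K$ is free on the elements $r^{-1}y_j^2r$, where $r\in\mathcal R$ does not begin with $y_j$.

Let $r_t\in\mathcal R$ represent $y_{j_t}\cdots y_{j_1}$, with $r_0=1$. Either $r_t=y_{j_t}r_{t-1}$ or $r_{t-1}=y_{j_t}r_t$. In both cases
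\[
\{r_t^{-1}y_{j_t}r_{t-1},\ r_t^{-1}y_{j_t}^{-1}r_{t-1}\}=\{1,z_t\}
\]
for a letter $z_t$ of $K$. So $f'=r_T^{-1}f$ is supported on $\{1,z_T\}\cdots\{1,z_1\}$.

By Proposition \ref{prop:complete}, $I-f'^*f'=q^*q$ for some $q$ over $\FF$. Write $q=\sum_{r\in\mathcal R}rq_r$ with each $q_r$ supported on $K$. Comparing the parts supported on $K$ gives $I-f'^*f'=\sum_rq_r^*q_r$. Hence $f'$ has norm at most $1$ as a matrix over $K$. Theorem \ref{thm:group} for $K$ yields $f'=E^*D_T'\cdots D_1'J$ with $D_t'$ of type $\{z_t\}$. The factors $D_t=r_tD_t'r_{t-1}^{-1}$ have the required form.
\end{proof}

\section{Polynomials and Circuits}\label{sec:circ}

We now return to block-encodings. In \S\ref{ss:tocirc} factorizations are turned into circuits, and in \S\ref{ss:topoly} arbitrary circuits are turned into polynomials.

\subsection{From Factorizations to Circuits}\label{ss:tocirc}

Let $\FF$ be free on $y_1,\dots,y_g,y_1',\dots,y_g'$. Put $y_s=y_j$ for $s=x_j$ and $y_s=y_j^{-1}$ for $s=x_j^*$, and define $y_s'$ in the same way. Let $\pi:\CC\axs\to\CC[\FF]$ be the $*$-homomorphism with
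\[
\pi(s)=\tfrac12(y_s+y_s'),
\]
applied entrywise to matrices. An average of two unitaries is a contraction, so $\|\pi(p)\|\le\|p\|$. Given a schedule $\bS$, put $S_t'=\{y_s,y_s':s\in S_t\}$, and form $\Sigma_T$ from the sets $S'_t$ as in \eqref{eq:Sigma}.

\begin{lemma}\label{lem:transfer}
Let $p\in\CC^{m\times n}\axs$ have degree $d$.
\begin{enumerate}[\rm(1)]
\item The rows of $\pi(p)$ lie in a chip space $\cC$ of dimension at most $n+2\rho(p)$, supported on words of length at most $d$. If $\supp p\subseteq\Sub(\bS)$, then $\cC$ is supported on $\Sigma_T$.
\item If $\pi(p)=E^*D_T\cdots D_1J$ with constant isometries $E,J$ and elementary factors $D_t$ of type $S_t'$ and size $N$, then a circuit with schedule $\bS$ and workspace $\CC^N$ implements $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Define
\[
\cC_k=\CC^{1\times n}+\spn\{y_s\pi(r),\ y_s'\pi(r): s\text{ a letter},\ r\in R_s,\ \deg r<k\},
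\]
and let $\cC=\cC_d$. Suppose $r$ is a row of $p$ or an element of one of the spaces $R_s$. Then $r=r_1+\sum_ss\,\partial_sr$, where $r_1$ is the constant term and $\partial_sr\in R_s$. So $\pi(r)\in\cC_k$ if $\deg r\le k$. This shows that $\cC$ is a chip space containing the rows of $\pi(p)$. The dimension bound is immediate. For $r\in R_s$, each word occurring in $sr$ is a final segment of a word in $\supp p$. This gives both statements about supports.

(2) Let $U$ be a block-encoding of $A$, and let $R=2e_0e_0^*-I$ on $\CC^a$. Substitute $U_j$ for $y_j$ and $RU_jR$ for $y_j'$. The operator $\frac12(U_j+RU_jR)$ commutes with $R$ and acts as $A_j$ on $e_0\otimes\cH$. Hence the value of $\pi(p)$ compresses to $p(A)$ on that subspace.

For the factor $D_t$, let $P'=\sum_{s\in S_t}P_{y_s'}$ and put
\[
K_t=P'\otimes R+(I-P')\otimes I,\qquad O_t=P_0\otimes I+\sum_{s\in S_t}(P_{y_s}+P_{y_s'})\otimes U_s .
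\]
The value of $D_t$ is $K_tO_tK_t$. Here $K_t$ is a fixed unitary on $\CC^N\otimes\CC^a$, and $O_t$ is a query of type $S_t$. Take $J_{\rm in}=J\otimes e_0$ and $J_{\rm out}=E\otimes e_0$.
\end{proof}

\subsection{From Circuits to Polynomials}\label{ss:topoly}

The block of a circuit is a polynomial in all the entries of the $U_j$. The next proposition eliminates every entry except $A_j$, without disturbing the order of the letters. The schedule need not be directed.

\begin{prop}\label{prop:converse}
Fix a circuit with schedule $\bS$, and a tuple $\alpha$ of scalars of modulus at most $1$. There is a contractive polynomial $p$, with $\supp p\subseteq\Sub(\bS)$, that has the following property. For every tuple $A$ of contractions on a space $\cH$, there is a block-encoding $U$ of a direct sum $A\oplus\alpha\oplus\dots\oplus\alpha$ such that $p(A)$ is the compression of $\beta(U)$ to $\cH$.
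\end{prop}

\begin{proof}
Free groups are residually finite. So the free group on $b_1,\dots,b_g,c_1,\dots,c_g$ has a finite quotient $\Gamma$ in which the reduced words of length at most $2T$ remain distinct. We call the elements of $\Gamma$ sites, and denote its identity by $e$. The generators act on $\ell^2(\Gamma)\otimes\cH$ by left translation.

Let $\hat A_j$ be the block diagonal operator that equals $A_j$ at the site $e$ and $\alpha_jI$ at all other sites. Put
\[
L_j=(I-A_jA_j^*)^{1/2},\qquad M_j=(I-A_j^*A_j)^{1/2},
\]
and define $\hat L_j,\hat M_j$ from $\hat A_j$ in the same way. Recall that $A_j^*L_j=M_jA_j^*$. The operator
\[
U_j=\begin{pmatrix}I&0\\0&c_j\end{pmatrix}
\begin{pmatrix}\hat A_j&\hat L_j\\ \hat M_j&-\hat A_j^*\end{pmatrix}
\begin{pmatrix}I&0\\0&b_j\end{pmatrix}
=\begin{pmatrix}\hat A_j&\hat L_jb_j\\ c_j\hat M_j&-c_j\hat A_j^*b_j\end{pmatrix}
\]
is unitary, since the middle factor is the Halmos dilation of $\hat A_j$. Extended by the identity if $a>2$, it gives a block-encoding of $\hat A$. The entries of $U_j^*$ arise from those of $U_j$ by the interchanges
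\begin{equation}\label{eq:swap}
\hat A_j\leftrightarrow\hat A_j^*,\qquad \hat L_j\leftrightarrow\hat M_j,\qquad b_j\leftrightarrow c_j^{-1}.
\end{equation}

Expanding the circuit expresses $\beta(U)$ as a linear combination of products $X_k\cdots X_1$, with matrix coefficients independent of $A$. In each product, $X_i$ is one of the four displayed entries of $U_{s_i}$, and $s_k\cdots s_1\in\Sub(\bS)$. For a reduced word $\gamma$ define
\[
(\Theta_\gamma,\theta_\gamma)=\begin{cases}
(L_j,\,x_j^*)&\text{if the rightmost letter of $\gamma$ is $b_j^{-1}$},\\
(M_j,\,x_j)&\text{if the rightmost letter of $\gamma$ is $c_j$},\\
(I,\,1)&\text{otherwise}.
\end{cases}
\]

\smallskip\noindent{\bf Claim.} There are a reduced word $\gamma$ of length at most $2k$ and a scalar polynomial $r$, both independent of $A$, such that
\[
X_k\cdots X_1(\delta_e\otimes h)=\delta_\gamma\otimes\Theta_\gamma\,r(A)h\qquad(h\in\cH),
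\]
and such that $\theta_\gamma r$ is supported on subwords of $s_k\cdots s_1$.
\smallskip

The case $k=0$ is trivial. We apply one more entry $X$. By the symmetry \eqref{eq:swap}, we may assume that it is an entry of $U_j$, so that the new letter is $x_j$. Up to sign, $X$ consists of an optional translation by $b_j$, then a block diagonal operator, then an optional translation by $c_j$.

Suppose first that the block diagonal operator is applied at a site other than $e$. It then acts as a scalar independent of $A$. The rightmost letter of the site changes only in a step that starts or ends at $e$. The only such steps available are from $e$ to $b_j$ and from $c_j^{-1}$ to $e$. Neither changes $(\Theta_\gamma,\theta_\gamma)$, so the claim persists.

If the block diagonal operator is applied at $e$, there are four cases:
\[
\begin{array}{c|c|c|c}
X&\text{old site}&\text{new site}&\text{new polynomial}\\ \hline
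\rule{0pt}{2.8ex}\hat A_j&e&e&x_jr\\
\hat L_jb_j&b_j^{-1}&e&(1-x_jx_j^*)r\\
c_j\hat M_j&e&c_j&r\\
-c_j\hat A_j^*b_j&b_j^{-1}&c_j&-x_j^*r
\end{array}
\]
The second line uses $L_j^2=I-A_jA_j^*$, and the fourth uses $A_j^*L_j=M_jA_j^*$. In each line, the new value of $\theta_\gamma r$ is a linear combination of $r$ and $x_j$ times the old value of $\theta_\gamma r$. It is therefore supported on subwords of $x_js_k\cdots s_1$. This proves the claim.

The compression of $X_k\cdots X_1$ to $\delta_e\otimes\cH$ is thus $r(A)$ if $\gamma=e$, and $0$ otherwise. Summing the products gives a polynomial $p$ supported on $\Sub(\bS)$. For every tuple of contractions $A$, the operator $p(A)$ is a compression of the contraction $\beta(U)$. Hence $\|p\|\le1$.
\end{proof}

\subsection{Proofs of the Main Results}\label{ss:proofs}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Assume (ii). Since $\bS$ is directed, $S_t'\cap(S_t')^{-1}=\varnothing$. By Lemma \ref{lem:transfer}(1) and Theorem \ref{thm:group}, $\pi(p)$ has a factorization \eqref{eq:fact} of size at most $m+n+2\rho(p)$. Lemma \ref{lem:transfer}(2) gives (i).

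Assume (i), and let $\tilde p$ be the polynomial given by Proposition \ref{prop:converse} with $\alpha=0$. Then $\tilde p(A)=p(A)$ for all tuples of contractions. These evaluations separate the elements of $\CC^{m\times n}\axs$, so $p=\tilde p$ and (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:approx}}]
A polynomial yields a circuit by Theorem \ref{thm:main}. Given a circuit, apply Proposition \ref{prop:converse} with a scalar tuple $\alpha\in\cP$. If $A\in\cP$, then $\hat A=A\oplus\alpha\oplus\dots\oplus\alpha\in\cP$. The operator $p(A)-\Phi(A)$ is a compression of $\beta(U)-\Phi(\hat A)$, so its norm is at most $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:scs}}]
Part (1) is Theorem \ref{thm:main} for words. For (2), place a call to $U_s$ at each of the times $k_s,2k_s,\dots$ not exceeding $D$. Order all calls by time, breaking ties arbitrarily. Read a word of $\supp p$ from right to left, starting at time $0$, and match each letter $s$ to the first strictly later call to $U_s$. This advances the time by at most $k_s$, so the word is a subword of the schedule.
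\end{proof}

\begin{remark}
The construction is explicit. One computes the spaces $R_s$ by linear algebra and finds $q$ from a semidefinite feasibility problem with matrix size at most $n+2\rho(p)$. The projections defining the queries are then read off as in Proposition \ref{prop:peel}.
\end{remark}

\section{Indexed Queries}\label{sec:indexed}

This section proves Theorem \ref{thm:indexed}. The proof of Proposition \ref{prop:peel} breaks down when a query contains a letter, its inverse and the idle branch. We spend one query to separate the even and odd parts of the isometry, and then shorten both parts together.

\subsection{The Upper Bound}

Let $\FF$ have finite positive rank. All elementary factors in this subsection have as their type the set of all letters. The \df{degree} of an element of $\CC^{m\times n}[\FF]$ is the largest length of a word in its support.

\begin{lemma}\label{lem:top}
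Let $G,G'$ have degrees at most $k\ge1$ and $l\ge0$, and suppose $G^*G'$ is constant. If $|u|=k$, $|v|=l$, and $v$ does not begin with the first letter of $u$, then $G_u^*G_v'=0$.
\end{lemma}

\begin{proof}
The word $u^{-1}v$ has length $k+l$. So $(u,v)$ is the only pair of words of lengths at most $k$ and $l$ that contributes to its coefficient in $G^*G'$.
\end{proof}

Say that $K=K^0+K^1$ is \df{split of order $k$} if the following hold:
\begin{enumerate}[\rm(a)]
\item $K$ is isometric and has degree at most $k$;
\item $K^0$ is the part of $K$ supported on lengths congruent to $k$ modulo $2$, and $K^1$ is the rest;
\item the four products $(K^i)^*K^j$ are constant.
\end{enumerate}
Note that $K^1$ then has degree at most $k-1$.

\begin{lemma}\label{lem:split}
If $K$ is split of order $k$, then $K=D_k\cdots D_1J$ for elementary factors $D_t$ and a constant isometry $J$.
\end{lemma}

\begin{proof}
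The case $k=0$ is trivial. If $k=1$, then by Lemma \ref{lem:top} the coefficients of $K$ have mutually orthogonal ranges. Hence $K=D_1J$, where $J$ is the sum of the coefficients.

Let $k\ge2$. For a letter $s$, let $P_s$ project onto the sum of the ranges of the $K_u$ for which $u$ begins with $s$ and $|u|\in\{k-1,k\}$. Lemma \ref{lem:top}, applied to the pairs $K^i,K^j$, shows that these projections are mutually orthogonal. Enlarge one of them so that their sum is $I$, and put $D_k=\sum_sP_ss$.

Multiplication by $D_k^*$ shortens the terms of lengths $k$ and $k-1$ by one. It changes the length of every other term by $\pm1$. So $D_k^*K$ has degree at most $k-1$, and its two parts are $D_k^*K^0$ and $D_k^*K^1$. The products in (c) are unchanged. Thus $D_k^*K$ is split of order $k-1$, and we conclude by induction.
\end{proof}

\begin{prop}\label{prop:dplus1}
Let $\|f\|\le1$, and suppose the rows of $f$ lie in a chip space $\cC$ whose elements have degree at most $d$. Then $f$ has a factorization \eqref{eq:fact} with $T=d+1$ and size at most $2(m+\dim\cC)$. If $f$ is supported on lengths congruent to $d$ modulo $2$, one can take $T=d$.
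\end{prop}

\begin{proof}
Let $G=\binom fq$ be the isometry from Proposition \ref{prop:complete}, so that $f=E^*G$. We may assume $d\ge1$. Superscripts $0$ and $1$ denote the parts supported on lengths congruent to $d$ and $d-1$ modulo $2$.

By Lemma \ref{lem:top} there are mutually orthogonal projections $P_s$ with sum $I$ such that $P_sG_u=G_u$ whenever $|u|=d$ and $u$ begins with $s$. Put $V=\sum_sP_ss$. Then $V^*G$ has degree at most $d$. Consider the isometry
\[
K=\frac1{\sqrt2}\begin{pmatrix}G\\V^*G\end{pmatrix},\qquad\text{with}\qquad
K^0=\frac1{\sqrt2}\begin{pmatrix}G^0\\V^*G^1\end{pmatrix},\quad
K^1=\frac1{\sqrt2}\begin{pmatrix}G^1\\V^*G^0\end{pmatrix}.
\]
The even and odd parts of the identity $G^*G=I$ are
\[
(G^0)^*G^0+(G^1)^*G^1=I,\qquad (G^0)^*G^1+(G^1)^*G^0=0.
\]
It follows that $(K^0)^*K^0=(K^1)^*K^1=I/2$ and $(K^0)^*K^1=0$. So $K$ is split of order $d$. Moreover,
\[
f=\frac1{\sqrt2}\begin{pmatrix}E^*&E^*\end{pmatrix}\begin{pmatrix}I&0\\0&V\end{pmatrix}K,
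\]
and the middle matrix is an elementary factor. Lemma \ref{lem:split} gives the first assertion.

If $f=f^0$, then $I-f^*f$ is even, so it equals $(q^0)^*q^0+(q^1)^*q^1$. For any letter $s$, the column with blocks $f$, $q^0$, $sq^1$ is then split of order $d$, with second part $0$. Apply Lemma \ref{lem:split} to it.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:indexed}(1)} and {\rm(2)}]
The map $\pi$ preserves the parity of lengths. So (1) follows from Proposition \ref{prop:dplus1} and Lemma \ref{lem:transfer}. This also gives the upper bound in (2). The lower bound follows from Proposition \ref{prop:converse}, exactly as in the proof of Theorem \ref{thm:approx}.
\end{proof}

\subsection{The Extra Query Is Needed}

We test circuits on $\cH=\CC$ with the self-adjoint block-encoding
\begin{equation}\label{eq:Utheta}
U(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix}=zZ+z^{-1}Z^*,\qquad z=e^{i\theta},\quad Z=\frac12\begin{pmatrix}1&-i\\-i&-1\end{pmatrix},
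\end{equation}
extended by the identity if $a>2$. Since $Z^2=0$, an indexed query becomes $zB_++B_0+z^{-1}B_-$, where $B_+,B_0,B_-$ have mutually orthogonal ranges.

\begin{proof}[Proof of Theorem {\rm\ref{thm:indexed}(3)}]
The real polynomial
\[
1-\tfrac12(1-t^2)t^{2d-2}
\]
has degree $2d$ and is positive on $\RR$. Let $\zeta_1,\dots,\zeta_d$ be its roots in the upper half-plane, and put $p(t)=2^{-1/2}\prod_k(t-\zeta_k)$. Then
\[
|p(\cos\theta)|^2+|q(z)|^2=1,\qquad q(z)=2^{-1/2}\sin\theta\cos^{d-1}\theta .
\]
In particular, $|p|\le1$ on $[-1,1]$. The coefficients of $t^d$ and $t^{d-1}$ in $p$ are nonzero, because $\im\sum_k\zeta_k>0$. Hence the coefficients of $z^d$ and $z^{1-d}$ in $p(\cos\theta)$ are nonzero.

Suppose that a circuit with $d$ queries implements $p$. Let $\varphi(z)$ be its state before the last query, and let $\psi(z)=C_dO_d\varphi(z)$ be its final state. Then $\varphi$ is a Laurent polynomial with exponents between $1-d$ and $d-1$. Therefore
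\[
\psi_d=C_dB_+\varphi_{d-1},\qquad\psi_{1-d}=C_d(B_0\varphi_{1-d}+B_-\varphi_{2-d}),
\]
and so $\psi_d\perp\psi_{1-d}$.

On the other hand, $\psi(z)=p(\cos\theta)\eta+r(z)$, where $\eta$ is a fixed unit vector, $r(z)\perp\eta$, and $\|r(z)\|=|q(z)|$ on the circle. The polynomial $z^dq(z)$ has degree $2d$, and all its zeros lie on the circle. Each coordinate of $z^dr(z)$ has degree at most $2d$ and vanishes at these zeros with at least the same multiplicities. So $r$ is $q$ times a constant vector. All exponents in $q$ are congruent to $d$ modulo $2$, whence $r_{1-d}=0$. Thus $\psi_{1-d}$ is a nonzero multiple of $\eta$, while $\psi_d$ is not orthogonal to $\eta$. This is a contradiction.
\end{proof}

\section{Time-Dependent Hamiltonian Simulation}\label{sec:ham}

By Theorem \ref{thm:indexed}, the upper bound in Theorem \ref{thm:ham} is a question about polynomial approximation. We reweight the Dyson series with the coefficients of a Chebyshev approximation to the scalar exponential.

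Let $\Phi$ be given by \eqref{eq:texp}, and let $H$ be a tuple of Hermitian contractions. Write
\[
\Phi(\zeta H)=\sum_{l\ge0}\Phi_l(H)\,\zeta^l ,
\]
where $\Phi_l$ is a homogeneous noncommutative polynomial of degree $l$. We have $\|\Phi_l(H)\|\le\tau^l/l!$ and $\|\Phi(\zeta H)\|\le e^{\tau|\im\zeta|}$. The next lemma is P\'olya's classical argument for the Borel transform \cite[Chapter 5]{Boa54}.

\begin{lemma}\label{lem:borel}
The series
\[
B(u)=\sum_{l\ge0}l!\,(i/\tau)^l\,\Phi_l(H)\,u^{-l-1},\qquad|u|>1,
\]
extends analytically to $\CC\setminus[-1,1]$, and $\|B(u)\|\le1/\dist(u,[-1,1])$.
\end{lemma}

\begin{proof}
For $|\eta|=1$, the integral
\[
\int_0^\infty e^{-u\eta t}\,\Phi\big((i\eta t/\tau)H\big)\,\eta\,dt
\]
is analytic in the half-plane $\re(\eta u)>|\re\eta|$. Its norm there is at most $1/(\re(\eta u)-|\re\eta|)$. Termwise integration shows that it equals $B(u)$ when $\re(\eta u)>1$, and hence on the part of the half-plane where $|u|>1$. Two such half-planes that meet have a connected unbounded intersection, so the integrals agree on it. Finally, for $u\notin[-1,1]$ the maximum of $\re(\eta u)-|\re\eta|$ over $\eta$ is $\dist(u,[-1,1])$.
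\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:ham}}]
For an entire function $h(u)=\sum_l h_lu^l$, put
\[
\Lambda(h)=\frac1{2\pi i}\oint h(u)B(u)\,du=\sum_l h_l\,l!\,(i/\tau)^l\,\Phi_l(H),
\]
where the contour surrounds $[-1,1]$. Then $\Lambda(e^{-i\tau u})=\Phi(H)$. If $h$ is a polynomial of degree at most $k$, then $\Lambda(h)$ is a fixed polynomial in $H$ of degree at most $k$.

We may assume $r\ge2/k$, since otherwise the asserted error exceeds $1$ and the zero polynomial will do. Substitute $u=(w+w^{-1})/2$ and expand $e^{-i\tau u}=\sum_{l\in\mathbb Z}c_lw^l$. Then $c_{-l}=c_l$, and Cauchy's estimate on $|w|=e^r$ gives $|c_l|\le e^{\tau\sinh r-|l|r}$. The partial sum $h=\sum_{|l|\le k}c_lw^l$ is a polynomial in $u$ of degree at most $k$.

Let $\delta=1/k$, and integrate over the ellipse $|w|=e^\delta$. Its length is at most $2\pi\cosh\delta$, and its distance from $[-1,1]$ is $\cosh\delta-1\ge1/(2k^2)$. On this ellipse,
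\[
|e^{-i\tau u}-h(u)|\le2\sum_{l>k}e^{\tau\sinh r-l(r-\delta)}
\le\frac{2e^{\tau\sinh r-kr+1}}{r-\delta}\le2ek\,e^{\tau\sinh r-kr}.
\]
Lemma \ref{lem:borel} and the inequality $4e\cosh1<17$ now give
\[
\|\Phi(H)-\Lambda(h)\|\le\varepsilon_0:=17k^3e^{\tau\sinh r-kr}.
\]
The polynomial $\Lambda(h)/(1+\varepsilon_0)$ therefore has norm at most $1$ on tuples of Hermitian contractions, and it has error $2\varepsilon_0$. By Theorem \ref{thm:indexed}(1) and the remark following that theorem, $k+1$ indexed queries implement it.

Next take $k=\lceil\tau+\Delta\rceil$ and $r=\min\{1,\sqrt{\Delta/\tau}\}$, with $\Delta>0$. Since $\sinh r\le r+r^3/5$ for $r\le1$, we get
\[
\tau\sinh r-kr\le-\tfrac45\min\{\Delta,\ \Delta^{3/2}\tau^{-1/2}\}.
\]
For $\Delta=C(\tau^{1/3}\ell^{2/3}+\ell)$ with $C\ge1$, the right side is at most $-\frac45C\ell$. Also $\log(34k^3/\varepsilon)=O(\ell+\log C)$. A large absolute constant $C$ gives the stated upper bound.

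For the lower bound, let every $U_j$ be the block-encoding \eqref{eq:Utheta}. The block of a circuit with $T$ queries and error $\varepsilon$ is then a trigonometric polynomial $\beta(\theta)$ of degree at most $T$, and $|\beta(\theta)-e^{-i\tau\cos\theta}|\le\varepsilon$. Suppose $T\le c\tau$ along a sequence $\tau\to\infty$, with $c<1$ fixed. Choose a Fej\'er kernel $F\ge0$ of integral $1$ whose Fourier transform vanishes outside $(c-1,1-c)$. All frequencies of $t\mapsto\beta(\pi/2+t/\tau)e^{-it}$ are at most $c-1$, so its integral against $F$ is zero. Hence
\[
\Big|\int_\RR e^{i\tau\sin(t/\tau)}e^{-it}F(t)\,dt\Big|\le\varepsilon .
\]
The integral tends to $1$ by dominated convergence, which contradicts $\varepsilon<1$.
\end{proof}

\end{document}
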